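\documentclass[reqno]{amsart}
\usepackage{amssymb,bbm}
\usepackage[mathscr]{euscript}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{section}

\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ms}[1]{\mathscr{#1}}
\newcommand{\id}{\mathbbm 1}
\newcommand{\la}{\lambda}
\newcommand{\ol}{{\overline{\lambda}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[A short proof of a Fourier expansion theorem]
{A short proof of the Fourier expansion theorem for first-order systems with distributional coefficients}
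\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Redolfi and Weikard proved a Fourier expansion theorem for the system $Ju'+qu=wf$, with $q$ and $w$ distributions of order $0$, allowing unique continuation for real spectral parameters to fail at finitely many points.
We give a short proof which uses no Green's function, no contour integration, and no theorem of Fatou type.
It also removes two of their hypotheses and shows, as they conjectured, that their Weyl-Titchmarsh matrix is always a Nevanlinna function.
\end{abstract}
\maketitle

\section{Introduction}
This paper gives a short proof of the Fourier expansion theorem of Redolfi and Weikard \cite[Theorem 5.1]{RW} for the system
\begin{equation}\label{de}
Ju'+(q-\la w)u=wf
\end{equation}
on a real interval $(a,b)$.
The matrix $J$ is constant, invertible, and skew-hermitian.
The coefficients $q$ and $w$ are matrices of distributions of order $0$, the first hermitian and the second non-negative.
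The theorem says that each self-adjoint relation $T$ associated with \eqref{de} is diagonalized by an integral transform built from solutions of the homogeneous equation.
It also identifies the measure $\tau$ on the transform side as the spectral measure of an explicitly defined Weyl-Titchmarsh matrix $\bb M$.

The difficulty is that a solution need not have a unique continuation across an atom of $q$ or $w$.
Ghatasheh and Weikard \cite{GW} treated the case where this never happens for real $\la$.
In \cite{RW} it may happen at finitely many points.
The proof given there, the only one we know, constructs Green's function, extracts $\bb M$ from it, and shows under two further hypotheses that $\bb M$ is a Nevanlinna function.
Contour integration then yields Parseval's identity, and an extension of Fatou's theorem is used to show that the transform is onto.

We begin instead with one compactly supported solution of an equation with point sources.
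It turns point values of solutions into scalar products.
This gives a closed formula for $\bb M$ from which the Nevanlinna property and $\tau$ can be read off.
One estimate from the variation of constants formula then identifies the abstract spectral representation of $T$ with the Fourier transform, and Parseval's identity and surjectivity follow together.
The two further hypotheses play no role.
We take no result from \cite{RW}, and the three theorems on \eqref{de} which we quote from earlier papers are among its own prerequisites.

Several ideas used here are old.
Deriving an eigenfunction expansion from an abstract spectral representation is classical, see Dunford and Schwartz \cite[Section XIII.5]{DS} and Weidmann \cite{We}.
Lemma \ref{L:key} is in the spirit of Krein's method of directing functionals \cite{Kr}, which Langer and Textorius \cite{LT78} extended to relations; see also \cite{FLL}.
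Our formula for $\bb M$ is of the kind known for $Q$-functions \cite{LT77} and for resolvents compressed to an improper gauge, see Derkach \cite{De} for a recent account.
We use none of the theorems of these works.
Finally, the function $s$ in the proof of Lemma \ref{L:M} occurs in \cite[Section 4.2]{RW}.
There it is built from $\bb M$ with the help of an extra hypothesis, whereas we construct it first.

The paper is arranged as follows.
The main result is Theorem \ref{t:main}, which is stated and proved in Section \ref{S:FE}.
The measure $\tau$ is computed in Section \ref{S:M}.
Both sections rest on two lemmas about solutions, proved in Section \ref{S:sol}.
Notation and quoted results are collected in Section \ref{S:pre}.

\section{Preliminaries}\label{S:pre}
We regard distributions of order $0$ as measures which are finite on compact sets.
A function $u$ is \emph{balanced} if it is locally of bounded variation and equals the mean of its one-sided limits $u^+$ and $u^-$.
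Solutions are always understood to be balanced.
For such a function the mass of $Ju'+(q-\la w)u$ at a point $x$ is
\[
B_+(x,\la)u^+(x)-B_-(x,\la)u^-(x),\quad\text{where } B_\pm(x,\la)=J\pm\tfrac12(q-\la w)(\{x\}).
\]
Let $\Lambda_x$ be the set of $\la\in\bb C$ for which $B_+(x,\la)$ or $B_-(x,\la)$ is singular.
The following is our only assumption on the coefficients.

\begin{hyp}\label{hyp}
(i) The $n\times n$-matrix $J$ is constant, invertible, and skew-hermitian, and $q=q^*$ and $w\geq0$ are $n\times n$-matrices of distributions of order $0$ on $(a,b)$.

(ii) There are points $a=x_0<x_1<\dots<x_N<x_{N+1}=b$, where $N\geq0$, such that $\Lambda_x\cap\bb R=\emptyset$ for all $x\in(a,b)$ other than $x_1,\dots,x_N$.
\end{hyp}

Let $\tilde\Lambda$ be the union of the sets $\Lambda_x$ with $x\notin\{x_1,\dots,x_N\}$.
Each of them is finite, and it is empty unless $x$ is an atom of $w$.
Thus $\tilde\Lambda$ is a countable set disjoint from $\bb R$.
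It is invariant under conjugation since $B_-(x,\la)=-B_+(x,\ol)^*$.

\begin{thm}[\cite{GW}, Theorem 2.2 and Remark 2.4]\label{T:ivp}
If $\la\notin\tilde\Lambda$, every initial value problem for $Ju'+qu=\la wu$ on $(x_j,x_{j+1})$ has a unique solution.
It is of bounded variation near each endpoint of this interval which lies in $(a,b)$.
\end{thm}

Balanced functions obey the usual product rule \cite[Section 2.1]{GW}, so that
\begin{equation}\label{prod}
(v^*Ju)'=v^*(Ju'+qu)-(Jv'+qv)^*u.
\end{equation}
We write $\ip fh=\int f^*wh$, also for matrix-valued $f$ and $h$, and $\mc L^2(w)$ for the space of Borel functions with $\|f\|^2=\ip ff<\infty$.
Here $\|f\|=0$ if and only if $wf=0$.
The classes $[f]$ modulo such functions form a separable Hilbert space $L^2(w)$, in which the compactly supported functions are dense.
We often omit the brackets.
The space $L^2(\tau)$ of a non-negative matrix measure $\tau$ on $\bb R$ is defined in the same way.

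Let $\mc T_{\max}$ consist of all pairs $(u,f)\in\mc L^2(w)\times\mc L^2(w)$ with $Ju'+qu=wf$, and let $\mc T_{\min}$ consist of those for which $u$ has compact support.
Passing to classes gives linear relations $T_{\max}$ and $T_{\min}$ in $L^2(w)$.

\begin{thm}[\cite{CNW}]\label{T:adj}
Part (i) of Hypothesis \ref{hyp} implies $T_{\min}^*=T_{\max}$.
\end{thm}

From now on $T$ is a self-adjoint restriction of $T_{\max}$, and $R_\la=(T-\la)^{-1}$ for $\la$ in its resolvent set $\varrho(T)$.

\begin{thm}[\cite{RW22}, Theorem 4.4]\label{T:bc}
There is a matrix function $g$ with finitely many (possibly no) columns, each the first component of a pair in $\mc T_{\max}$, such that a pair $(u,f)\in\mc T_{\max}$ represents an element of $T$ if and only if
\begin{equation}\label{bc}
(g^*Ju)^-(b)-(g^*Ju)^+(a)=0.
\end{equation}
\end{thm}

By \eqref{prod} these limits exist and their difference depends only on $[u]$ and $[f]$.

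Finally, put $\mc H_\infty=\{f:(0,f)\in T\}$ and $\mc H_0=\overline{\dom T}=\mc H_\infty^\perp$.
Then $T$ is the orthogonal sum of $\{0\}\times\mc H_\infty$ and a self-adjoint operator in $\mc H_0$, see \cite[Appendix B]{GW}.
We apply to this operator the spectral theorem in multiplication form \cite[Theorem VIII.4]{RS}.
It provides a finite measure space $(Z,\mu)$, a real measurable function $p$ on $Z$, and a partial isometry $W$ from $L^2(w)$ onto $L^2(\mu)$ with kernel $\mc H_\infty$ such that
\begin{equation}\label{spec}
(u,f)\in T\quad\text{if and only if}\quad u\in\mc H_0\text{ and }Wf=p\,Wu.
\end{equation}
In particular, $R_\la=W^*(p-\la)^{-1}W$ for non-real $\la$.

\section{Constructing solutions}\label{S:sol}
For $j=0,\dots,N$ fix a point $\xi_j\in(x_j,x_{j+1})$ which is not an atom of $q$ or $w$.
If $\la\notin\tilde\Lambda$, let $U_j(\cdot,\la)$ be the matrix solution of $JU'+qU=\la wU$ on $(x_j,x_{j+1})$ with $U_j(\xi_j,\la)=\id$, extended to a balanced function vanishing off $[x_j,x_{j+1}]$.
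The kernel of the Fourier transform will be the $n\times d$-matrix
\[
\ms U(x,\la)=(U_0(x,\la),\dots,U_N(x,\la)),\qquad d=n(N+1).
\]
We split vectors $z\in\bb C^d$ into blocks $z_0,\dots,z_N\in\bb C^n$ and write $Eu$ for the vector with blocks $u(\xi_j)$.
We also set $\delta=(\delta_{\xi_0}\id,\dots,\delta_{\xi_N}\id)$, so that $\delta z=\sum_j z_j\delta_{\xi_j}$ and $\int\delta^*u=Eu$.

Let $\mc L_0$ be the space of solutions of $Jv'+qv=0$ with $wv=0$.
Put
\[
N_0=E\mc L_0=\{z\in\bb C^d:\ms U(\cdot,0)z\in\mc L_0\},
\]
and let $\bb P$ be the orthogonal projection onto $N_0^\perp$.
By adding an element of $\mc L_0$ to a balanced function $u$ we can achieve $Eu\in\ran\bb P$ without changing $[u]$ or $Ju'+qu$.

\subsection{Point sources}
The first lemma comes from applying Theorem \ref{T:adj} to a weight with additional atoms.

\begin{lem}\label{L:source}
There are $n\times d$-matrix functions $\Phi$ and $\Psi$ with columns in $\mc L^2(w)$ such that $\Phi$ is balanced, has compact support, and satisfies
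\[
J\Phi'+q\Phi=w\Psi+\delta\bb P.
\]
If $u,f\in\mc L^2(w)$, $z\in\bb C^d$, and $Ju'+qu=wf+\delta z$, then
\begin{equation}\label{eval}
\bb PEu=\ip\Phi f-\ip\Psi u+(E\Phi)^*z.
\end{equation}
\end{lem}

\begin{proof}
We mark with a tilde the objects belonging to the weight $\tilde w=w+\sum_j\delta_{\xi_j}\id$.
Note that $\tilde wf=wf+\delta Ef$.
The columns of $\Phi$ and $\Psi$ therefore exist if the space $S=\{Ef:(u,f)\in\tilde{\mc T}_{\min}\}$ contains $\ran\bb P$, that is, if $S^\perp\subset N_0$.

Given $m\in S^\perp$, let $v_0$ equal $m_j$ at $\xi_j$ and vanish elsewhere.
Then $wv_0=0$ and $\int v_0^*\tilde wf=m^*Ef=0$ for all $(u,f)\in\tilde{\mc T}_{\min}$.
Hence $([v_0],0)\in\tilde T_{\min}^*=\tilde T_{\max}$.
This means that there is a solution $v$ of $Jv'+qv=0$ with $\tilde w(v-v_0)=0$, that is, with $wv=0$ and $Ev=m$.
Thus $m\in N_0$.

To obtain \eqref{eval}, take $v=\Phi$ in \eqref{prod} and integrate over $(a,b)$.
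\end{proof}

\subsection{Variation of constants}
The second lemma involves only real values of the spectral parameter.
We write $|\cdot|_K$ for the supremum over $K$ of the Euclidean norm or the operator norm.

\begin{lem}\label{L:est}
Let $K$ be an open interval which contains all $\xi_j$ and has compact closure in $(a,b)$.
Then $t\mapsto\ms U(\cdot,t)$ is continuous on $\bb R$ with respect to $|\cdot|_K$.
Moreover, for each $r>0$ there is a constant $C$ such that
\[
|u-\ms U(\cdot,t)Eu|_K\leq C\|f-tu\|\quad\text{for all $(u,f)\in\mc T_{\max}$ and $t\in[-r,r]$}.
\]
\end{lem}

\begin{proof}
Let $t\in\bb R$ and suppose that the balanced function $u$ solves $Ju'+(q-tw)u=wh$ on each interval $(x_j,x_{j+1})$.
On this interval \eqref{prod} gives $(U^*JU)'=0$ and $(U^*Ju)'=U^*wh$ for $U=U_j(\cdot,t)$.
Consequently
\[
u(x)=U(x)u(\xi_j)+U(x)J^{-1}\int_{\xi_j}^xU^*wh
\]
at each of its points $x$ which is not an atom of $q$ or $w$.
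Such points are dense and $u-\ms U(\cdot,t)Eu$ is balanced.
The Cauchy-Schwarz inequality therefore yields
\begin{equation}\label{voc}
|u-\ms U(\cdot,t)Eu|_K\leq|J^{-1}|\,(\tr w(K))^{1/2}\,|\ms U(\cdot,t)|_K^2\,\|\chi_Kh\|.
\end{equation}

Take first $u=\ms U(\cdot,t')z$ and $h=(t'-t)u$ with $t'$ real.
We find that the finite number $D=|\ms U(\cdot,t')-\ms U(\cdot,t)|_K$ satisfies $D\leq C_t|t'-t|\,(|\ms U(\cdot,t)|_K+D)$ with $C_t$ independent of $t'$.
Hence $D\to0$ as $t'\to t$.
In particular $|\ms U(\cdot,t)|_K$ is bounded for $t\in[-r,r]$, and \eqref{voc} with $h=f-tu$ gives the second claim.
\end{proof}

\section{Properties of \texorpdfstring{$\bb M$}{M}}\label{S:M}
We recall the definition of $\bb M$ from \cite[Sections 3.3 and 4.1]{RW}.
Fix $\la\in\varrho(T)\setminus\tilde\Lambda$ and suppress it in the notation.
Let $P_-$ and $P_+$ be the orthogonal projections onto the spaces of those $\eta\in\bb C^n$ for which $U_0\eta$ is square integrable with respect to $w$ near $a$, respectively $U_N\eta$ near $b$.%
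\footnote{In \cite{RW} the integrals are written over $(a,x_1)$ and $(x_N,b)$. This is the same if $N\geq1$. For $N=0$ it is integrability near the endpoint which is used there.}
Define matrices $X$ and $Y$ by requiring that
\begin{equation}\label{XY}
X\alpha+Y\beta=\begin{pmatrix}
\big(B_+(x_j)U_j^+(x_j)\alpha_j-B_-(x_j)U_{j-1}^-(x_j)\beta_{j-1}\big)_{j=1}^N\\[1mm]
(\id-P_-)\alpha_0\\[1mm]
(\id-P_+)\beta_N\\[1mm]
(g^*JU_NP_+)^-(b)\beta_N-(g^*JU_0P_-)^+(a)\alpha_0
\end{pmatrix}
\end{equation}
for all $\alpha,\beta\in\bb C^d$.
With the $d\times d$-matrix $\mc J=\diag(J,\dots,J)$ put
\[
\bb F=\begin{pmatrix}X+Y\\ \id-\bb P\end{pmatrix},\qquad
\bb H=\frac12\begin{pmatrix}X-Y\\ 0\end{pmatrix},\qquad
\bb M=\bb P\bb F^\dag\bb H\mc J^{-1}\bb P,
\]
where $\bb F^\dag$ is a left inverse of $\bb F$.
The next lemma shows that a left inverse exists and that its choice does not matter.

\subsection{A formula for \texorpdfstring{$\bb M$}{M}}
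The point is that $\bb M$ records the values at the $\xi_j$ of a solution with point sources, and that $\Phi$ allows us to write this solution down.

\begin{lem}\label{L:M}
For $\la\in\varrho(T)\setminus\tilde\Lambda$ the matrix $\bb F$ is injective, $\bb F\bb M=\bb H\mc J^{-1}\bb P$, and
\begin{equation}\label{Mformula}
\bb M(\la)=A_0+\la\ip\Phi\Phi+\ip{\ol\Phi-\Psi}{R_\la(\la\Phi-\Psi)},
\end{equation}
where $A_0$ is hermitian and independent of $\la$.
\end{lem}

\begin{proof}
Given $z\in\bb C^d$, we look for $s\in\mc L^2(w)$ satisfying the boundary condition \eqref{bc} and
\begin{equation}\label{bvp}
Js'+(q-\la w)s=\delta\bb Pz,\qquad Es\in\ran\bb P.
\end{equation}
A balanced function $s$ with $Es=m$ solves this differential equation on all intervals $(x_j,x_{j+1})$ precisely if $s=U_j\alpha_j$ on $(x_j,\xi_j)$ and $s=U_j\beta_j$ on $(\xi_j,x_{j+1})$, where
\[
\alpha=m-\tfrac12\mc J^{-1}\bb Pz,\qquad\beta=m+\tfrac12\mc J^{-1}\bb Pz.
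\]
The vanishing of the four rows of \eqref{XY} then says, in turn, that the equation holds at $x_1,\dots,x_N$, that $s$ is square integrable near $a$, that it is so near $b$, and that it satisfies \eqref{bc}.
Thus the solutions $s$ of our problem correspond, by $m=Es$, to the solutions of
\[
\bb Fm=\bb H\mc J^{-1}\bb Pz.
\]

If $z=0$, any solution $s$ gives $([s],\la[s])\in T$ and hence $[s]=0$.
Then $s\in\mc L_0$, so $Es\in N_0\cap\ran\bb P=\{0\}$.
This proves that $\bb F$ is injective.

For general $z$ choose a representative $u$ of $R_\la(\la\Phi-\Psi)z$ which solves
\[
Ju'+(q-\la w)u=w(\la\Phi-\Psi)z.
\]
After adding an element of $\mc L_0$ to $u$, the function $s=\Phi z+u$ satisfies \eqref{bvp}.
It also satisfies \eqref{bc}, since $u$ does and $\Phi$ has compact support.
Therefore $\bb Mz=Es=\bb PEs$ and $\bb F\bb Mz=\bb H\mc J^{-1}\bb Pz$.
Applying \eqref{eval} to $s$ we get
\[
\bb Mz=\ip{\ol\Phi-\Psi}{s}+(E\Phi)^*\bb Pz.
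\]
This is \eqref{Mformula} with $A_0=(E\Phi)^*\bb P-\ip\Psi\Phi$.
Applying \eqref{eval} to the columns of $\Phi$ we get $\bb PE\Phi-\ip\Phi\Psi=A_0$, that is, $A_0^*=A_0$.
\end{proof}

\subsection{The spectral measure}
A matrix function on $\bb C\setminus\bb R$ is a Nevanlinna function if it is analytic, takes adjoint values at conjugate points, and has non-negative imaginary part in the upper half-plane.
Its spectral measure is the unique $\tau\geq0$ in its representation
\[
A+B\la+\int_{\bb R}\Big(\frac1{t-\la}-\frac t{t^2+1}\Big)\tau(t),\qquad A=A^*,\quad B\geq0.
\]
Applying $W$ to the columns of $\Phi$ and $\Psi$ we obtain rows of $d$ functions on $Z$,
\[
\phi=W\Phi,\qquad\psi=W\Psi,\qquad\kappa=p\phi-\psi.
\]
Note that $\kappa/(1+|p|)$ has entries in $L^2(\mu)$.

\begin{thm}\label{T:tau}
The function $\bb M$ extends uniquely to a Nevanlinna function.
Its spectral measure is given on bounded Borel sets $I\subset\bb R$ by
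\begin{equation}\label{tau}
\tau(I)=\int_{p^{-1}(I)}\kappa^*\kappa\,d\mu.
\end{equation}
\end{thm}

\begin{proof}
The right-hand side of \eqref{Mformula} is analytic on $\bb C\setminus\bb R$ and takes adjoint values at conjugate points.
It is the only continuous extension of $\bb M$, because $\tilde\Lambda$ is countable.
Since $W(\la\Phi-\Psi)=\kappa-(p-\la)\phi$, its last term equals
\[
\int\Big(\frac{\kappa^*\kappa}{p-\la}-\kappa^*\phi-\phi^*\kappa+(p-\la)\phi^*\phi\Big)d\mu,
\]
the integrand being integrable as a whole.
Taking imaginary parts under the integral, and defining $\tau$ by \eqref{tau}, we obtain
\[
\frac{\Im\bb M(\la)}{\Im\la}=\ip\Phi{(\id-W^*W)\Phi}+\int_{\bb R}\frac{\tau(t)}{|t-\la|^2}.
\]
Both terms are non-negative, so $\bb M$ is a Nevanlinna function.
By the Stieltjes inversion formula its spectral measure is $\tau$.
\end{proof}

\begin{remark}\label{R:Omega}
In \cite{RW} it is assumed that the matrix
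\[
\Omega(\la)=\bb H(\la)\mc J^{-1}\bb P\bb F(\ol)^*+\bb F(\la)\bb P\mc J^{-1}\bb H(\ol)^*
\]
vanishes, and conjectured that it always does.
Lemma \ref{L:M} confirms this, since it gives $\Omega(\la)=\bb F(\la)(\bb M(\la)-\bb M(\ol)^*)\bb F(\ol)^*=0$.
\end{remark}

\section{The Fourier expansion}\label{S:FE}
We can now state the main result.

\begin{thm}\label{t:main}
Assume Hypothesis \ref{hyp}.
Let $T$ be a self-adjoint restriction of $T_{\max}$ and let $\tau$ be the spectral measure of its matrix $\bb M$.
\begin{enumerate}
\item The formula $(\ms Ff)(t)=\int\ms U(\cdot,t)^*wf$, for compactly supported $f$, extends to a bounded operator $\ms F:L^2(w)\to L^2(\tau)$ with $\ker\ms F=\mc H_\infty$.
\item The formula $(\ms G\hat u)(x)=\int\ms U(x,\cdot)\tau\hat u$, for compactly supported $\hat u$, extends to a bounded operator $\ms G:L^2(\tau)\to L^2(w)$ with $\ran\ms G=\mc H_0$.
\item We have $\ms F\ms G=\id$, while $\ms G\ms F$ is the orthogonal projection onto $\mc H_0$.
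The operator $\ms F$ maps $\mc H_0$ unitarily onto $L^2(\tau)$.
\item Every $(u,f)\in T$ satisfies $(\ms Ff)(t)=t(\ms Fu)(t)$.
Whenever $\hat u$ and $\hat f(t)=t\hat u(t)$ both lie in $L^2(\tau)$, the pair $(\ms G\hat u,\ms G\hat f)$ belongs to $T$.
\end{enumerate}
\end{thm}

\begin{remark}
Theorem 5.1 of \cite{RW} has the same conclusions.
It assumes in addition that $\tilde\Lambda$ is closed and consists of isolated points, and that $\Omega=0$.
\end{remark}

The proof rests on the following lemma, which says that $W$ factors through the Fourier transform.

\begin{lem}\label{L:key}
Let $f\in L^2(w)$ have compact support and put $\hat f(t)=\int\ms U(\cdot,t)^*wf$.
Then $Wf=\kappa\,\hat f(p)$ almost everywhere on $Z$.
\end{lem}

\begin{proof}
Fix $r>0$ and put $Z_r=\{\omega\in Z:|p(\omega)|<r\}$.
For $t\in(-r,r)$ the function
\[
e_t=\chi_{Z_r}\big(Wf-\kappa\hat f(t)\big)
\]
lies in $L^2(\mu)$.
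By Lemma \ref{L:est} it depends continuously on $t$ at each point of $Z$.
We have to show that $e_t(\omega)=0$ when $t=p(\omega)$, for almost every $\omega\in Z_r$.

Let $y\in L^2(\mu)$ vanish off $Z_r$.
By \eqref{spec} the pair $(W^*y,W^*(py))$ is in $T$.
Represent it by $(u,h)\in\mc T_{\max}$ with $Eu\in\ran\bb P$.
Then \eqref{eval} gives
\[
Eu=\ip\Phi h-\ip\Psi u=\int\kappa^*y\,d\mu,
\]
and hence
\[
\int\overline y\,e_t\,d\mu=\ip uf-(Eu)^*\hat f(t)=\int\big(u-\ms U(\cdot,t)Eu\big)^*wf.
\]
Lemma \ref{L:est}, with $K$ containing the support of $f$, now shows that
\[
\Big|\int\overline y\,e_t\,d\mu\Big|\leq C\|h-tu\|=C\|(p-t)y\|_{L^2(\mu)},
\]
where $C$ depends on $f$ and $r$ but not on $y$ or $t$.
Choose $y=e_t/((p-t)^2+\varepsilon)$ with $\varepsilon>0$.
The left-hand side becomes the finite number $Q=\int|e_t|^2/((p-t)^2+\varepsilon)\,d\mu$, and the right-hand side is at most $CQ^{1/2}$.
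Thus $Q\leq C^2$.

We integrate this inequality over $t$ and let $\varepsilon\downarrow0$.
Tonelli's theorem and monotone convergence give
\[
\int_{Z_r}\int_{-r}^r\frac{|e_t(\omega)|^2}{(p(\omega)-t)^2}\,dt\,d\mu(\omega)\leq2rC^2.
\]
So the inner integral is finite for almost every $\omega\in Z_r$.
Its numerator is continuous in $t$ and must therefore vanish at $t=p(\omega)$.
As $r$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
For a Borel function $\hat u:\bb R\to\bb C^d$ put $V\hat u=\kappa\,\hat u(p)$.
By \eqref{tau},
\[
\int\hat u^*\tau\hat u=\int|V\hat u|^2\,d\mu,
\]
whether or not the two sides are finite.
Thus $V$ is an isometry from $L^2(\tau)$ into $L^2(\mu)$ and has closed range.
If $f\in L^2(w)$ has compact support, Lemma \ref{L:key} shows that $\hat f\in L^2(\tau)$ and $V\hat f=Wf$.
Such $f$ are dense and $W$ is onto, so $V$ is unitary.
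Define
\[
\ms F=V^{-1}W,\qquad\ms G=\ms F^*=W^*V.
\]
Then $\ms F$ extends the map $f\mapsto\hat f$ and is a partial isometry onto $L^2(\tau)$ with kernel $\mc H_\infty$.
This proves (1), (3), and $\ran\ms G=\mc H_0$.

The map $V$ turns multiplication by $t$ into multiplication by $p$.
Hence \eqref{spec} says that $(u,f)\in T$ if and only if $u\in\mc H_0$ and $(\ms Ff)(t)=t(\ms Fu)(t)$.
Together with (3) this proves (4).

It remains to verify the formula in (2).
Let $\hat u\in L^2(\tau)$ have compact support and put $v(x)=\int\ms U(x,\cdot)\tau\hat u$.
By Lemma \ref{L:est}, $\ms U$ is a locally bounded Borel function on $(a,b)\times\bb R$.
So $v$ is locally bounded, and for compactly supported $f\in L^2(w)$ Fubini's theorem gives
\[
\int f^*wv=\int\hat f^*\tau\hat u=\ip f{\ms G\hat u}.
\]
Taking $f=\chi_K(v-\ms G\hat u)$ for arbitrary compact $K\subset(a,b)$ shows that $v$ represents $\ms G\hat u$.
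\end{proof}

\end{document}
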